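\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Endomorphisms of isolated singularities]{Endomorphisms of isolated singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

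\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14B05; Secondary 13A35, 14G17.}

\begin{abstract}
We extend to characteristic $p>0$ the theorem of Wahl and of Boucksom, de Fernex and Favre that an isolated singularity with a non-invertible finite endomorphism is log canonical. The result holds in every dimension for split endomorphisms, in particular for those of degree prime to $p$, and it allows wild ramification. The proof uses neither resolution of singularities nor volumes.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\frm)$ be a complete normal local domain with algebraically closed residue field, and suppose that $X=\Spec R$ has an isolated singularity. A \emph{finite endomorphism} is a ring homomorphism $f\colon R\to R$ that makes $R$ a finite module over itself. Such a map is injective and local, and its \emph{degree} is that of the induced extension of fraction fields.

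Over the complex numbers, few singularities have a finite endomorphism that is not an automorphism. Wahl \cite{Wah} showed that in dimension two they are log canonical; a valuative proof is given in \cite{Fav}. Boucksom, de Fernex and Favre \cite{BdFF} treated arbitrary dimension by attaching a volume to the singularity (see also \cite{Ful}). Their conclusion is that the log discrepancy $A_X(E)$ of every prime divisor $E$ over $X$ is non-negative. This condition makes sense without any hypothesis on $K_X$, and we express it by saying that $X$ is \emph{valuatively log canonical}. When $K_X$ is $\QQ$-Cartier, it means that $X$ is log canonical. In that case they also proved that $X$ is klt, unless $f$ is \'etale in codimension one.

Two difficulties appear in characteristic $p>0$. First, resolutions are not available. Second, the formula relating log discrepancies under a finite map fails at wildly ramified valuations, and such valuations occur even for maps of degree prime to $p$. Some hypothesis on $f$ is needed, because of the Frobenius map, and separability is not enough (see Example~\ref{ex_separable}).

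We say that $f$ is \emph{split} if it has a \emph{splitting}, that is, an additive map $\phi\colon R\to R$ with $\phi(1)=1$ and $\phi(f(a)b)=a\phi(b)$ for all $a,b\in R$. If the degree of $f$ is prime to $p$, then the trace divided by the degree is a splitting. Our main result is the following (see Corollary~\ref{cor_main}).

\medskip
\noindent{\bf Theorem A}.
Suppose that $R$ is as above, of characteristic $p>0$. If $R$ has a finite endomorphism that is split, for example of degree prime to $p$, and is not an automorphism, then $X$ is valuatively log canonical. In particular, if $K_X$ is $\QQ$-Cartier, then $X$ is log canonical.
\medskip

The endomorphism may be wildly ramified or inseparable, and it need not be contracting. When $f$ is the Frobenius map, the conclusion is the one in the theorem of Hara and Watanabe that $F$-pure singularities are log canonical \cite{HW}.

The idea of the proof is that a splitting selects, for each divisorial valuation, \emph{one} extension whose log discrepancy is no larger. Starting from a negative log discrepancy, we obtain a backward orbit of valuations with log discrepancies bounded above by a negative constant. The same selection, applied to the Frobenius map, shows that the values of these valuations on $\frm$ stay away from zero. This forces $f$ to act injectively on arbitrarily large Artinian quotients of $R$, and hence to be an automorphism.

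In the ramified case we obtain strong $F$-regularity, which is a stronger property than being klt (see Theorem~\ref{thm_ramified}).

\medskip
\noindent{\bf Theorem B}.
Suppose that $R$ is as above, of characteristic $p>0$, and that $K_X$ is $\QQ$-Cartier, of index not divisible by $p$. If $R$ has a finite endomorphism of degree prime to $p$ that is not \'etale in codimension one, then $R$ is strongly $F$-regular.
\medskip

The closest earlier result that we know is due to Kawakami and Totaro \cite{KT}, who also exploit the splitting given by the trace. They show that a strongly $F$-regular Fano variety with an int-amplified endomorphism of degree prime to $p$ is globally $F$-regular. Recall that a surjective endomorphism $f$ of a projective variety is \emph{int-amplified} if $f^*H-H$ is ample for some ample Cartier divisor $H$. Polarized endomorphisms are the basic examples.

Our last result concerns such varieties, with no restriction on the dimension of the singular locus (see Theorem~\ref{thm_projective}).

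\medskip
\noindent{\bf Theorem C}.
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. If $X$ has a separable int-amplified endomorphism whose Galois closure has degree prime to $p$, then $X$ is valuatively log canonical.
\medskip

In characteristic zero, this is due to Broustet and H\"oring \cite{BH} for polarized endomorphisms of $\QQ$-Gorenstein varieties, and to Yoshikawa \cite{Yos} in general. In positive characteristic, Cascini, Meng and Zhang \cite{CMZ} used the Minimal Model Program to treat polarized endomorphisms of $\QQ$-Gorenstein varieties of dimension at most three, for $p>5$ and under the same hypothesis on the Galois closure. In contrast with Theorem A, it is not enough here for the degree of $f$ itself to be prime to $p$ (see Remark~\ref{rem_Kummer}).

Two questions are left open. When $K_X$ is not $\QQ$-Cartier, we do not produce a boundary $\Delta$ such that $(X,\Delta)$ is log canonical. We also do not treat, in Theorem B, an index divisible by $p$.

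We recall log discrepancies on normal schemes in \S 2. The inequality for finite maps on which the paper rests is proved in \S 3. We deduce Theorem A in \S 4 and Theorem B in \S 5, and we turn to projective varieties in \S 6.

\section{Log discrepancies on normal schemes}

We collect here the definitions that we need from \cite{dFH} and \cite{BdFF}, in a form that does not involve resolutions. Throughout \S 2 and \S 3, all schemes are normal, integral, separated and excellent, and have a dualizing complex. This covers normal varieties and spectra of complete normal local domains. Our reference for duality is \cite{Har}.

Let $X$ be such a scheme, with function field $K$ and dualizing complex $\omega_X^\bullet$. We denote by $\omega_X$ the cohomology sheaf of $\omega_X^\bullet$ that is nonzero at the generic point, and by $\omega_K$ its generic stalk. For a proper birational morphism $\pi\colon Y\to X$, we define $\omega_Y$ in the same way from $\pi^!\omega_X^\bullet$. Its generic stalk is again $\omega_K$. A nonzero element $\theta\in\omega_K$ therefore determines both a canonical divisor $K_X$ on $X$ and a canonical divisor $K_Y$ on $Y$.

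A \emph{prime divisor over} $X$ is a prime divisor $E$ on some such $Y$. We identify two of them if they define the same valuation $\ord_E$ of $K$. The \emph{center} of $E$ is the image $x\in X$ of its generic point. For a Weil divisor $D$ on $X$, we put
$$\ord_E(D):=\inf\left\{\frac{\ord_E(g)}{m}\ \middle|\ m\geq 1,\ 0\neq g\in\cO_X(-mD)_x\right\}.$$
This is a real number: if $0\neq h\in\cO_X(D)_x$, then $gh^m\in\cO_{X,x}$, so the infimum is at least $-\ord_E(h)$. If $D$ is $\QQ$-Cartier, then $\ord_E(D)$ is the coefficient of $E$ in $\pi^*D$.

The \emph{log discrepancy} of $E$ is
$$A_X(E):=1+\ord_E(K_Y)-\ord_E(K_X),$$
where $\ord_E(K_Y)$ is the coefficient of $E$ in $K_Y$. It does not depend on $Y$ or on $\theta$. It does not depend on $\omega_X^\bullet$ either, since two dualizing complexes differ by a shift and a line bundle. It is convenient to put
$$A_X(\lambda\cdot\ord_E):=\lambda\cdot A_X(E)\quad\text{for }\lambda\in\QQ_{>0}.$$
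We say that $X$ is \emph{valuatively log canonical} if $A_X(E)\geq 0$ for every prime divisor $E$ over $X$.

\section{An inequality for finite maps}

Let $f\colon X'\to X$ be a finite surjective morphism, not necessarily separable, and let $L/K$ be the corresponding extension of function fields. Given a prime divisor $E$ on a model $Y$ of $X$, we denote by $Y'$ the normalization of $Y$ in $L$. It is finite over $Y$, and proper and birational over $X'$. The prime divisors $E'$ on $Y'$ that dominate $E$ are said to \emph{lie above} $E$. For each of them, the ramification index $e(E')$ is defined by $\ord_{E'}|_K=e(E')\cdot\ord_E$.

Let $V$ be the local ring of $Y$ at the generic point of $E$, let $t\in V$ be a uniformizer, and let $W$ be the integral closure of $V$ in $L$. Then $W$ is a semilocal Dedekind domain, finite over $V$, whose maximal ideals correspond to the $E'$ above $E$.

We use on $X'$ the dualizing complex $f^!\omega_X^\bullet$, so that $\omega_L=\Hom_K(L,\omega_K)$. The morphism $Y'\to X$ factors through both $X'$ and $Y$. Duality for the finite morphism $Y'\to Y$ thus gives
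\begin{equation}\label{eq_duality}
\omega_W=\Hom_V(W,\omega_V)\subseteq\omega_L,
\end{equation}
where $\omega_V$ and $\omega_W$ are the corresponding localizations of $\omega_Y$ and $\omega_{Y'}$.

Fix a nonzero $\theta\in\omega_K$ and a nonzero $K$-linear map $\phi\colon L\to K$. The map $\theta'\colon y\mapsto\phi(y)\theta$ is a nonzero element of $\omega_L$. We define $K_X$ and $K_Y$ using $\theta$, and we define $K_{X'}$ and $K_{Y'}$ using $\theta'$.

\begin{lemma}\label{lem_local}
For every nonzero $y\in L$ and every $b\in\ZZ$, we have $\phi(yW)\subseteq t^bV$ if and only if
$$\ord_{E'}(y)+\ord_{E'}(K_{Y'})\geq e(E')\cdot\big(b+\ord_E(K_Y)\big)$$
for every $E'$ above $E$.
\end{lemma}

\begin{proof}
If $a=\ord_E(K_Y)$, then $V\theta=t^a\omega_V$. Hence $\phi(yW)\subseteq t^bV$ if and only if $y\theta'$ maps $W$ into $t^{a+b}\omega_V$. By (\ref{eq_duality}), this means that $y\theta'\in t^{a+b}\omega_W$. Testing this at each maximal ideal of $W$ gives the stated inequalities.
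\end{proof}

The divisor $D_\phi:=K_{X'}-f^*K_X$ is the \emph{ramification divisor} of $\phi$, as in \cite{ST2}. Suppose that $X=\Spec R$ and $X'=\Spec R'$. Applying the lemma with $Y=X$, we see that for every Weil divisor $G$ on $X$ and every $y\in L$,
\begin{equation}\label{eq_ramification}
\phi(yR')\subseteq R(G)\quad\text{if and only if}\quad y\in R'(D_\phi+f^*G).
\end{equation}
Here $R(G)$ stands for $H^0(X,\cO_X(G))$. In particular, if $\phi(R')\subseteq R$, then $D_\phi$ is effective.

The next proposition replaces the usual ramification formula for log discrepancies. Its proof uses characteristic polynomials to compare orders of Weil divisors; this step corresponds to the compatibility of nef envelopes with finite maps in \cite{BdFF}.

\begin{proposition}\label{prop_key}
Let $f\colon X'\to X$ be finite and surjective, and let $E$ be a prime divisor over $X$, with center $x$. Put $R=\cO_{X,x}$ and $R'=(f_*\cO_{X'})_x$.
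\begin{enumerate}
\item[i)] If $\phi\in\Hom_R(R',R)$ and $c=\phi(1)$ is nonzero, then there is $E'$ above $E$ such that
$$A_{X'}(E')\leq e(E')\cdot\big(A_X(E)+\ord_E(c)\big).$$
\item[ii)] If $X$ has characteristic $p>0$, and $L/K$ is separable with Galois closure of degree prime to $p$, then
$$A_{X'}(E')\leq e(E')\cdot A_X(E)$$
for every $E'$ above $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X=\Spec R$ and $X'=\Spec R'$. In case ii) we take $\phi=\Tr_{L/K}$, which maps $R'$ into $R$ because $R$ is normal. In both cases we view $\phi$ as a nonzero $K$-linear map $L\to K$ and choose the canonical divisors as above. Thus $K_{X'}\geq f^*K_X$.

We first show that every $E'$ above $E$ satisfies
\begin{equation}\label{eq_orders}
\ord_{E'}(K_{X'})\geq e(E')\cdot\ord_E(K_X).
\end{equation}
Let $x'$ be the center of $E'$, and consider a nonzero $g\in\cO_{X'}(-mK_{X'})_{x'}$. Multiplying $g$ by a unit of $\cO_{X',x'}$ does not change $\ord_{E'}(g)$, so we may assume that
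$$g\in R'(-mK_{X'})\subseteq R'(-mf^*K_X).$$
Let $T^\delta+s_1T^{\delta-1}+\ldots+s_\delta$ be the characteristic polynomial of $g$ over $K$.

Consider a height one prime $P$ of $R$, with uniformizer $u$, and let $a$ be its coefficient in $K_X$. The element $u^{-ma}g$ is integral over $R_P$, hence the coefficients $u^{-ima}s_i$ of its characteristic polynomial lie in $R_P$. Since this holds for all $P$, we have $s_i\in R(-imK_X)$ for every $i$. On the other hand, the relation $g^\delta=-\sum_is_ig^{\delta-i}$ gives an index $i$ with $s_i\neq 0$ and
$$i\cdot\ord_{E'}(g)\geq e(E')\cdot\ord_E(s_i)\geq e(E')\cdot im\cdot\ord_E(K_X).$$
Dividing by $im$ and taking the infimum over $m$ and $g$, we obtain (\ref{eq_orders}).

We now prove i). Let $b=\ord_E(c)+1$. Since $c\in\phi(W)$, we have $\phi(W)\not\subseteq t^bV$. By Lemma~\ref{lem_local}, there is $E'$ above $E$ with
$\ord_{E'}(K_{Y'})<e(E')\cdot(b+\ord_E(K_Y))$. Both sides are integers, hence
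$$1+\ord_{E'}(K_{Y'})\leq e(E')\cdot\big(1+\ord_E(K_Y)+\ord_E(c)\big).$$
Subtracting (\ref{eq_orders}) gives i).

In case ii), the ramification index and the residue degree of each $E'$ divide the degree of the Galois closure. Therefore $W$ is tamely ramified over $V$, and the different has order $e(E')-1$ along $E'$, see \cite[Chapter III, Proposition 13]{Ser}. Since $\Hom_V(W,V)$ is the product of the inverse different with $\Tr_{L/K}$, it follows from (\ref{eq_duality}) that
$$1+\ord_{E'}(K_{Y'})=e(E')\cdot\big(1+\ord_E(K_Y)\big).$$
We conclude again by subtracting (\ref{eq_orders}).
\end{proof}

Suppose now that $X$ has characteristic $p>0$ and that the Frobenius morphism $F\colon X\to X$ is finite. Let $\frc_X\subseteq\cO_X$ be the image of
$${\mathcal Hom}_{\cO_X}(F_*\cO_X,\cO_X)\to\cO_X,\quad \psi\mapsto\psi(1).$$
This is a nonzero coherent ideal, which vanishes exactly at the points where $X$ is not $F$-pure. In particular, it does not vanish at any regular point. The following is a quantitative form of the theorem of Hara and Watanabe \cite{HW}.

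\begin{corollary}\label{cor_bound}
For every prime divisor $E$ over $X$, we have
$$A_X(E)\geq-\frac{p}{p-1}\ord_E(\frc_X)\geq-2\ord_E(\frc_X).$$
\end{corollary}

\begin{proof}
Let $x$ be the center of $E$, and choose $\psi\colon(F_*\cO_X)_x\to\cO_{X,x}$ such that $\ord_E(\psi(1))=\ord_E(\frc_X)$. We apply Proposition~\ref{prop_key} i) to $F$ and $\psi$. The only divisor above $E$ is $E$ itself, with ramification index $p$. We obtain $A_X(E)\leq p\cdot(A_X(E)+\ord_E(\frc_X))$, which is the first inequality. The second one is clear.
\end{proof}

\section{Split endomorphisms of complete local rings}

We now prove Theorem A. The main step is valid in any characteristic. We use the same letter for an endomorphism of $R$ and for the induced morphism of $\Spec R$.

\begin{theorem}\label{thm_main}
Let $(R,\frm)$ be a complete normal local domain, and $X=\Spec R$. Suppose that there is $C>0$ such that
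\begin{equation}\label{eq_hypothesis}
A_X(E)\geq-C\cdot\ord_E(\frm)
\end{equation}
for every prime divisor $E$ over $X$. Let $f\colon R\to R$ be a split finite endomorphism that is bijective on the residue field. If $X$ is not valuatively log canonical, then $f$ is an automorphism.
\end{theorem}

\begin{proof}
Choose $v_0=\ord_E$ with $A_X(v_0)=-a<0$. We apply Proposition~\ref{prop_key} i) repeatedly to $f$ and a splitting of $f$, so that $c=1$. At each step we divide the new valuation by its ramification index. This gives valuations $v_1,v_2,\ldots$, each a positive rational multiple of some $\ord_{E_j}$, such that
$$v_j(f(g))=v_{j-1}(g)\quad\text{for all }g\in R,\qquad A_X(v_j)\leq A_X(v_{j-1}).$$
In particular, $A_X(v_j)\leq-a$. If $\epsilon=a/C$, then (\ref{eq_hypothesis}) implies
\begin{equation}\label{eq_away}
v_j(\frm)\geq\epsilon\quad\text{for every }j\geq 0.
\end{equation}

For $r\geq 1$, consider
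$$I_r:=\{g\in R\mid f^j(g)\in\frm^r\text{ for some }j\geq 0\}.$$
Since $f(\frm)\subseteq\frm$, this is an increasing union of ideals, hence an ideal. We have
$$\frm^r\subseteq I_r\subseteq\frm,\qquad I_{r+1}\subseteq I_r,\qquad f^{-1}(I_r)=I_r.$$
If $f^j(g)\in\frm^r$, then (\ref{eq_away}) gives
$$v_0(g)=v_j(f^j(g))\geq\epsilon r.$$
It follows that $\bigcap_rI_r=0$. By Chevalley's lemma \cite{Che}, a descending chain of ideals with zero intersection in a complete Noetherian local ring is eventually contained in any given power of the maximal ideal. We may therefore fix $r$ such that $I_r\subseteq\frm^2$.

The equality $f^{-1}(I_r)=I_r$ shows that $f$ induces an injective endomorphism of the Artinian local ring $B=R/I_r$. Its image $B'$ is a subring isomorphic to $B$, and by hypothesis the residue field of $B'$ maps onto that of $B$. Hence
$${\rm length}_{B'}(B)={\rm length}_B(B)={\rm length}_{B'}(B'),$$
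and so $B'=B$. Since $I_r\subseteq\frm^2$, we conclude that $f$ is surjective on $R/\frm^2$.

Thus $\frm=f(\frm)R+\frm^2$, and Nakayama's lemma gives $f(\frm)R=\frm$. View $R$ as a finite module over itself via $f$. Its quotient $R/f(\frm)R=R/\frm$ is generated by $1$, so by Nakayama's lemma again, $R$ is generated by $1$. This means that $f$ is surjective. Since $f$ is also injective, it is an automorphism.
\end{proof}

Regular local rings are $F$-pure, so the next corollary contains Theorem A.

\begin{corollary}\label{cor_main}
Let $(R,\frm)$ be a complete normal local domain of characteristic $p>0$, with algebraically closed residue field. Suppose that $R_P$ is $F$-pure for every prime $P\neq\frm$. If $R$ has a split finite endomorphism that is not an automorphism, then $X=\Spec R$ is valuatively log canonical.
\end{corollary}

\begin{proof}
The Frobenius map of $R$ is finite, because $R$ is complete with perfect residue field. By assumption, $\frm^N\subseteq\frc_X$ for some $N\geq 1$. Corollary~\ref{cor_bound} then gives (\ref{eq_hypothesis}) with $C=2N$. The residue field $k$ is finite over its image under the endomorphism, and this image is algebraically closed, hence equal to $k$. We may thus apply Theorem~\ref{thm_main}.
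\end{proof}

The splitting hypothesis cannot be replaced by separability, even for surfaces.

\begin{example}\label{ex_separable}
Let $k$ be algebraically closed of characteristic $p>0$, let $n\geq 4$ be prime to $p$, and put
$$R=k[[x,y,z]]/(h),\qquad h=x^n+y^n+z^n.$$
This is a normal Gorenstein isolated singularity. It is not log canonical, since the exceptional divisor of the blow-up of $\frm$ has log discrepancy $3-n$. Consider the substitution
\begin{align*}
f(x)&=x^p(1+xz^{pn})^{1/n},\\
f(y)&=y^p(1+yz^{pn})^{1/n},\\
f(z)&=z^p(1-x^{pn+1}-y^{pn+1})^{1/n},
\end{align*}
where the roots are the power series with constant term $1$. We have $f(h)=h^p$, so $f$ defines an endomorphism of $R$. Since $f(\frm)R=(x^p,y^p,z^p)$, it is finite and not an automorphism.

If $K$ is the fraction field of $R$, then $\Omega_K$ is spanned by $dx$ and $dy$. The differentials of $f(x)$ and $f(y)$ are unit multiples of $x^pz^{pn}dx$ and $y^pz^{pn}dy$. Therefore $\Omega_{K/f(K)}=0$, that is, $f$ is separable.
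\end{example}

\section{The ramified case}

In this section $(R,\frm)$ is a complete normal local domain of characteristic $p>0$, with algebraically closed residue field, and $X=\Spec R$. We begin with some facts about test ideals, for which we refer to \cite{ST1}.

For $e\geq 1$, let $\cC_e$ be the set of additive maps $\psi\colon R\to R$ such that $\psi(a^{p^e}b)=a\psi(b)$ for all $a,b\in R$. For a nonzero $c\in R$, let $J(c)$ be the ideal consisting of the finite sums $\sum_i\psi_i(c)$, with $\psi_i\in\bigcup_e\cC_e$. The local ring $R$ is \emph{strongly $F$-regular} if and only if $J(c)=R$ for all nonzero $c$.

The \emph{test ideal} $\tau(R)$ is the smallest nonzero ideal that is mapped into itself by all elements of all $\cC_e$. It vanishes exactly at the primes $P$ such that $R_P$ is not strongly $F$-regular. Each $J(c)$ is nonzero and is preserved by all these maps, hence $\tau(R)\subseteq J(c)$.

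We also need a finiteness property of the class group.

\begin{lemma}\label{lem_torsion}
If $r$ is prime to $p$, then the $r$-torsion subgroup of $\Cl(R)$ is finite.
\end{lemma}

\begin{proof}
Let $\iota\colon U\hookrightarrow X$ be the regular locus, so that $\Cl(R)={\rm Pic}(U)$. By the Kummer sequence, the $r$-torsion subgroup is a quotient of the \'etale cohomology group $H^1(U,\mu_r)$. Since $R$ is strictly henselian, this group is the stalk of $R^1\iota_*\mu_r$ at the closed point.

Gabber's finiteness theorem \cite[Expos\'e XIII]{ILO} states that for a morphism of finite type between quasi-excellent Noetherian schemes on which $r$ is invertible, the higher direct images of a constructible sheaf of $\ZZ/r\ZZ$-modules are constructible. The above stalk is therefore finite.
\end{proof}

The proof of the next theorem transports the maps in $\cC_e$ along a finite morphism, a technique developed in \cite{ST2}.

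\begin{theorem}\label{thm_ramified}
Suppose that $R_P$ is strongly $F$-regular for every prime $P\neq\frm$, and that $rK_X$ is Cartier for some $r$ prime to $p$. If $R$ has a finite endomorphism $f$ with a splitting $\phi$ such that $D_\phi\neq 0$, then $R$ is strongly $F$-regular.
\end{theorem}

This implies Theorem B. Indeed, if $f$ has degree $\delta$ prime to $p$, then $f$ is separable and $\phi=\frac{1}{\delta}\Tr$ is a splitting. By (\ref{eq_ramification}), $D_\phi$ is the divisor of the different, which is zero if and only if $f$ is \'etale in codimension one.

\begin{proof}[Proof of Theorem~\ref{thm_ramified}]
We extend $\phi$ to the fraction field of $R$. Define Weil divisors on $X$ by
$$D_0=0,\qquad D_{j+1}=D_\phi+f^*D_j.$$
By (\ref{eq_ramification}), we have $\phi(R(D_{j+1}))\subseteq R(D_j)$, and hence
\begin{equation}\label{eq_poles}
\phi^j(R(D_j))\subseteq R\quad\text{for every }j\geq 0.
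\end{equation}
Each difference $D_{j+1}-D_j=(f^j)^*D_\phi$ is effective and nonzero.

Since $R$ is local, all canonical divisors on $X$ are linearly equivalent. Thus $D_\phi\sim K_X-f^*K_X$, and the class of every $D_j$ is $r$-torsion. Choose $N\geq 1$ such that $\frm^N\subseteq\tau(R)$. By Lemma~\ref{lem_torsion}, there are indices $j_0<j_1<\ldots<j_N$ for which the divisors $D_{j_i}$ are all linearly equivalent. We can then write $D_{j_i}-D_{j_{i-1}}=\divi(u_i)$, with $u_i\in\frm$. If $j=j_N$ and $u=u_1\cdots u_N$, then
$$u\in\tau(R)\quad\text{and}\quad u^{-1}R\subseteq R(D_j).$$

Let $c\in R$ be nonzero. Since $\tau(R)\subseteq J(f^j(c))$, we have
$$u=\sum_i\psi_i(f^j(c))\quad\text{for some }\psi_i\in\cC_{e_i}.$$
For $a\in R$, put
$$\chi_i(a):=\phi^j\big(u^{-1}\cdot\psi_i(f^j(a))\big).$$
This lies in $R$ by (\ref{eq_poles}). Moreover, for $b\in R$ and $q=p^{e_i}$,
$$\chi_i(b^qa)=\phi^j\big(f^j(b)\cdot u^{-1}\cdot\psi_i(f^j(a))\big)=b\cdot\chi_i(a),$$
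so that $\chi_i\in\cC_{e_i}$. Finally, $\sum_i\chi_i(c)=\phi^j(1)=1$. Therefore $J(c)=R$, and $R$ is strongly $F$-regular.
\end{proof}

\section{The case of projective varieties}

When the singular locus has positive dimension, Corollary~\ref{cor_bound} no longer gives the inequality (\ref{eq_hypothesis}). For a tame endomorphism of a projective variety, we can instead use all the extensions of a valuation at once, by taking norms.

\begin{theorem}\label{thm_projective}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. If $f\colon X\to X$ is a separable int-amplified endomorphism whose Galois closure has degree prime to $p$, then $X$ is valuatively log canonical.
\end{theorem}

\begin{proof}
Let $H$ be an ample Cartier divisor such that $f^*H-H$ is ample. Then $f^*H$ is ample, so $f$ is finite. We put $n=\dim(X)$ and $\delta=\deg(f)$. Since $\frc_X$ is nonzero, there is an effective Cartier divisor $Z$ such that $\cO_X(-Z)\subseteq\frc_X$.

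Suppose that $A_X(E)=-a<0$ for some $E$. We may assume that $E$ lies on a normal projective model $\pi\colon Y\to X$. Fix a very ample divisor $G$ on $Y$, and let $M=(\pi^*H\cdot G^{n-1})$. For every $\ell\geq 1$ and every $D\in|\ell H|$, we have
\begin{equation}\label{eq_degree}
\ord_E(D)\leq(\pi^*D\cdot G^{n-1})=\ell M.
\end{equation}

Let $E'$ be a divisor above $E$ with respect to $f^j$. Applying Proposition~\ref{prop_key} ii) to $f$ a total of $j$ times gives $A_X(E')\leq-a\cdot e(E')$. Corollary~\ref{cor_bound} then implies
\begin{equation}\label{eq_Z}
\ord_{E'}(Z)\geq\ord_{E'}(\frc_X)\geq\frac{a}{2}\cdot e(E').
\end{equation}

Choose $\eta>0$ such that $f^*H-(1+\eta)H$ is nef. By induction, $(f^j)^*H-(1+\eta)^jH$ is nef for every $j$. Given a positive integer $s$, we can therefore find $j$ such that $(f^j)^*H-sZ$ is ample. For some $m\geq 1$ there is then a nonzero section $u$ of $(f^j)^*\cO_X(mH)$ with $\divi(u)\geq msZ$.

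Since $X$ is normal, the norm $N(u)$ with respect to $f^j$ is a nonzero section of $\cO_X(m\delta^jH)$. Let $d(E')$ denote the residue degree of $E'$ over $E$, so that $\sum_{E'}e(E')d(E')=\delta^j$. Using (\ref{eq_Z}), we obtain
$$\ord_E(N(u))=\sum_{E'}d(E')\cdot\ord_{E'}(u)\geq\frac{a}{2}\cdot ms\delta^j.$$
Comparing with (\ref{eq_degree}) gives $as\leq 2M$. Since $s$ is arbitrary, this is a contradiction.
\end{proof}

\begin{remark}\label{rem_Kummer}
In Theorem~\ref{thm_projective}, it is not enough to assume that $\deg(f)$ is prime to $p$. Let $A$ be a supersingular abelian surface in characteristic $2$, and let $X=A/\{\pm 1\}$. Multiplication by $3$ induces a polarized endomorphism of $X$ of degree $81$. By a result of Katsura \cite{Kat}, $X$ has a singular point that is not rational, and whose resolution graph is a tree of rational curves. A log canonical surface singularity that is not rational is simple elliptic or a cusp (see \cite[\S 3.3]{Kol}), so $X$ is not log canonical. This is consistent with Theorem A: multiplication by $3$ is \'etale, hence it induces an automorphism of the completed local ring at the singular point.
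\end{remark}

\end{document}
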